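# Conformal risk control without monotone losses, and finite-sample doubly robust prediction for compliers

Claude

*Autonomous unpublished manuscript*

## Abstract

Conformal risk control gives a distribution-free, finite-sample bound on expected loss, but only when every observed loss is monotone in the tuning parameter. We remove this requirement. Each loss path is replaced by one randomly drawn upward or downward switch, and calibration stops when the net number of switches first reaches a budget. For losses of bounded variation, the resulting risk never exceeds the target in expectation, and its shortfall is exponentially small in the sample size. Earlier methods for general losses pay a margin of order the inverse square root of the sample size. We extend the method to arbitrary bounded losses and to risks within a latent stratum of unknown size, and we give a version that is both exactly valid and asymptotically efficient. For randomized trials with noncompliance and interference, this yields prediction sets for the potential outcomes of compliers. Under principal ignorability, their undercoverage is bounded by a product of two working-model errors, with no sampling term.

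## 1 Introduction

### 1.1 Background and research questions

Conformal risk control uses $K$ calibration observations to select a tuning parameter whose expected loss on a new observation is at most $\alpha$ (Angelopoulos et al., 2024). Like conformal prediction (Vovk et al., 2005), it is valid for every $K$ and conservative by only $O(1/K)$. It requires each observed loss to be monotone in the parameter. Its authors showed that it can fail otherwise, and named this requirement as a main limitation that is hard to remove. Many common losses are not monotone, including the false discovery proportion and the error of a classifier that may abstain.

Later work relaxes monotonicity at a price. Learn-then-test (Angelopoulos et al., 2025) uses confidence bounds and so keeps a margin of order $K^{-1/2}$. Angelopoulos (2026) bounds the excess risk through algorithmic stability. That bound is of order $K^{-1/2}$, up to logarithms, for general bounded losses, and improves to $K^{-1}$ under smoothness and slope conditions. Aldirawi et al. (2026) obtain an excess of order $(\log M/K)^{1/2}$ on a grid of $M$ values. Prinster et al. (2026) search outward from a safe parameter under smoothness and stability conditions. To our knowledge, it has remained open whether the original guarantee can be kept for general losses at no first-order cost.

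The same obstacle arises in causal prediction. Conformal methods for potential outcomes use nonnegative weights (Lei and Candès, 2021; Wang et al., 2024). The outcome distribution of compliers, however, is identified with signed weights (Imbens and Rubin, 1997; Abadie, 2003), which make the observed loss non-monotone. Doubly robust scores are also signed, and existing doubly robust calibration has an asymptotic guarantee, with a sampling term in addition to the product of nuisance errors (Qiu et al., 2023; Yang et al., 2024). Recent work under principal ignorability addresses conditional effects, bounds and policies rather than prediction (Zhang et al., 2026; Park et al., 2026).

We build on Cheng, Papadogeorgou and Li (2025), who extend principal score methods (Ding and Lu, 2017; Jiang et al., 2022) to cluster-randomized trials. They express a mean within a latent stratum as a ratio of two averages of signed cluster-level scores. Their estimands switch one individual's treatment while all peers keep their natural values, so the peers need not be modeled. We use their representation to turn complier coverage into an observable risk. We then apply the same view to the calibration sample itself, with the tuning parameter in the role of the assignment. Each observation is made to switch at most once, as a complier or as a defier. Whether calibration reaches that switch is then decided by its peers alone.

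This paper makes three contributions. First, we give an exactly valid form of conformal risk control that assumes monotonicity of neither the loss nor the risk (Theorem 1 and Corollary 1). Second, we extend it to strata of unknown and arbitrarily small size, and show that exact validity is compatible with asymptotic efficiency (Theorems 2–4). Third, we obtain prediction sets for compliers with finite-sample double robustness, and show that their accuracy depends on the complier proportion at the minimax rate (Corollary 3 and Theorem 5). All proofs are in the Appendix.

### 1.2 A motivating application: prediction in a deworming trial

Suppose that schools are randomized to a deworming program and that some pupils decline the drug. Consider a pupil in a new school who would take the drug if offered. We want a range for this pupil's worm burden, had the pupil gone untreated while schoolmates received the program. No complier is ever observed in that condition, and outcomes within a school are dependent. With a few dozen schools, a guarantee that ignores terms of order $K^{-1/2}$ says little.

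## 2 Notation, data structure, and target risks

Let $O_1,\dots,O_K$ be the calibration observations, each a single unit or a whole cluster. An action $\theta$, such as a prediction set, has risk $R(\theta)$. The risk may concern a latent stratum, so we link it to the data through an observable loss $L(\theta;O)$ and weight $W=W(O)$ satisfying
$$
e=E(W)>0,\qquad |E\{L(\theta;O)\}-eR(\theta)|\le\rho\quad\text{for all }\theta. \tag{1}
$$
Here $e$ is the stratum proportion and $\rho$ is a bias. Neither is known to the procedure. Ordinary risk control has $W=1$ and $\rho=0$. Randomized actions are allowed, with averaged loss and risk. Scores and working models are fitted on separate data and treated as fixed.

A *path* is a family of actions $(\theta_t)_{0\le t\le1}$. We write $L(t)=L(\theta_t;O)$, $L_i(t)=L(\theta_t;O_i)$ and $R(t)=R(\theta_t)$.

**Assumption 1.** (Sampling and regular paths) The observations are independent and identically distributed. The map $t\mapsto L(t)$ is right-continuous, with total variation at most a known constant $V$. For each fixed $t$, it is almost surely continuous at $t$.

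**Assumption 2.** (Bounded risk and a safe action) We have $|W|\le V$ and $0\le R\le1$, and a known action $\theta_{\rm safe}$ has risk zero.

For prediction sets, the continuity condition says that scores have no atoms, which can be arranged by adding noise. A finite grid becomes a continuous path by randomizing between neighboring values.

Fix $\alpha\in(0,1)$. A data-dependent action $\hat\theta$ is *valid* if $E\{R(\hat\theta)\}\le\alpha$. Validity alone is trivial, because one can always return the safe action. We also want $E\{R(\hat\theta)\}$ to be close to $\alpha$ and $R(\hat\theta)$ to concentrate there.

In a trial, an observation is a cluster of size $N$ with baseline information $C$, which includes $N$. Write $\langle g_j\rangle=N^{-1}\sum_{j=1}^Ng_j$ and $\|g\|^2=E\langle g_j^2\rangle$. Member $j$ has potential uptake $D_j(0),D_j(1)\in\{0,1\}$ and is a complier, written $G_j=\mathrm{co}$, if $D_j(0)=0$ and $D_j(1)=1$. Let $Y_j^*$ be the potential outcome to be predicted, and let $s_j(y)\in(0,1)$ be a conformity score that may depend on $C$. The action $\theta_t$ reports the sets $\{y:s_j(y)>t\}$, and
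$$
e=E\langle 1(G_j=\mathrm{co})\rangle,\qquad R(t)=e^{-1}E\big\langle 1(G_j=\mathrm{co})\,1\{s_j(Y_j^*)\le t\}\big\rangle. \tag{2}
$$
Thus $R(t)$ is the miscoverage probability for a random member of a new cluster, given that this member is a complier. We assume that $e>0$ and that observed scores have no atoms. The safe action is $\theta_0$.

## 3 Assumptions and identification of complier risks

We consider two designs. Neither restricts the cluster size or models the dependence within a cluster. Let $\pi_1\in(0,1)$ be the known assignment probability, $\pi_0=1-\pi_1$ and $\pi_*=\min(\pi_0,\pi_1)$.

In the first design, the cluster receives an assignment $A$. The target is $Y_j^*=Y_j\{a,d,\mathbf D_{-j}(a)\}$, the outcome under assignment $a$ and own uptake $d$ when peers take their natural values. Here $(a,d)$ is $(1,1)$, $(1,0)$ or $(0,0)$.

**Assumption 3.** (Cluster randomization with principal ignorability)

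(a) $A\sim\mathrm{Bernoulli}(\pi_1)$ is independent of $C$ and all potential variables. We observe $D_j=D_j(A)$ and $Y_j=Y_j\{A,D_j,\mathbf D_{-j}(A)\}$.

(b) $D_j(1)\ge D_j(0)$, and $p_j=P\{D_j(a)=d\mid C\}>0$.

(c) The law of $Y_j^*$ given $C$ and $G_j=\mathrm{co}$ equals its law given $C$ and $D_j(a)=d$.

Part (c) is the distributional version of the extended principal ignorability of Cheng et al. (2025). Define
$$
e_j=P(G_j=\mathrm{co}\mid C),\qquad \omega_j=e_j/p_j,\qquad F_j(t)=P\{s_j(Y_j)\le t\mid A=a,D_j=d,C\}.
$$
Let $\hat\omega_j\in[0,\bar\omega]$, $\hat q_j\in[0,1]$ and $\hat F_j$ be arbitrary functions of $C$, where $\hat F_j$ is a continuous distribution function on $[0,1]$. Put $w_j=\{A/\pi_1-(1-A)/\pi_0\}(D_j-\hat q_j)$ and
$$
L(t)=\Big\langle\frac{1(A=a,D_j=d)}{\pi_a}\,\hat\omega_j\big[1\{s_j(Y_j)\le t\}-\hat F_j(t)\big]+w_j\hat F_j(t)\Big\rangle,\qquad W=\langle w_j\rangle. \tag{3}
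$$

In the second design, individuals are randomized to encouragement. The target is $Y_j^*=Y_j(d,\mathbf D_{-j})$ for $d\in\{0,1\}$, and no ignorability is assumed.

**Assumption 4.** (Individual encouragement with exclusion) Given $C$ and all potential variables, the encouragements $Z_j$ are independent $\mathrm{Bernoulli}(\pi_1)$. We observe $D_j=D_j(Z_j)$ and $Y_j=Y_j(D_j,\mathbf D_{-j})$, and $D_j(1)\ge D_j(0)$.

With $H_j=Z_j/\pi_1-(1-Z_j)/\pi_0$, put
$$
L(t)=\big\langle(2d-1)H_j\,1(D_j=d)\,1\{s_j(Y_j)\le t\}\big\rangle,\qquad W=L(1). \tag{4}
$$

**Proposition 1.** *For the risk (2), both (3) and (4) satisfy (1) and Assumptions 1 and 2 when clusters are independent and identically distributed, with $L(0)=0$ and $L(1)=W$. The constants are as follows.*

*(a) Under Assumption 3, $V=(2\bar\omega+1)/\pi_*$ and $\rho=\|\hat\omega-\omega\|\sup_t\|\hat F(t)-F(t)\|$.*

*(b) Under Assumption 4, $V=1/\pi_*$ and $\rho=0$.*

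Proposition 1 adapts known identification formulas. The score (3) comes from the influence function of Cheng et al. (2025), applied to the miscoverage indicator, and (4) uses the weights of Imbens and Rubin (1997). In both cases the risk is monotone but the observed loss is not.

## 4 Exact and efficient calibration

### 4.1 First-passage calibration

Write the Jordan decomposition of a loss path as $L(t)-L(0)=L^+(t)-L^-(t)$. The two parts are nondecreasing and right-continuous, vanish at zero, and satisfy $L^+(1)+L^-(1)\le V$. Given $m$ observations and a budget $\ell\ge0$, the *first-passage rule* has three steps.

1. Independently for each $i$, draw a switch $(\xi_i,T_i)$ with
$$P(\xi_i=1,T_i\le t\mid O_i)=L_i^+(t)/V,\qquad P(\xi_i=-1,T_i\le t\mid O_i)=L_i^-(t)/V.$$
With the remaining probability, set $\xi_i=0$ and $T_i=1$.
2. Set $k=\lfloor(m+1)\ell/V+U\rfloor$, where $U$ is an independent uniform variable on $(0,1)$.
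3. Let $S(t)=\sum_{i\le m}\xi_i1(T_i\le t)$. Return the first $\hat t$ with $S(\hat t)=k$, or $\hat t=1$ if there is none.

Observations with $\xi_i=1$ and $\xi_i=-1$ play the roles of compliers and defiers. The mean increment $G(t)=E\{L(t)-L(0)\}$ is $V$ times the difference between the proportions of the two types that have switched by $t$. Let $\mathcal E=\sup_t|VS(t)/m-G(t)|$, and let $\bar G$ be the mean of $m+1$ independent copies of $V\xi_1$.

**Theorem 1.** *Under Assumption 1, for every $m\ge1$ and $\ell\ge0$,*
$$
\ell-E(\ell-\bar G)_+\le E\{G(\hat t)\}\le\ell. \tag{5}
$$
*Moreover $E(\mathcal E^2)\le4V^2/m$, and almost surely, simultaneously for all budgets,*
$$
|G(\hat t)-\ell|\le\mathcal E+2V/m+2\{\ell-G(1)\}_+. \tag{6}
$$

**Corollary 1.** (Risk control without monotonicity) *Suppose that Assumption 1 holds, $R(t)=E\{L(t)\}$ and $L(0)=0$. Apply the first-passage rule to all $K$ observations with budget $\alpha$. Then $E\{R(\hat t)\}\le\alpha$. If $R(1)\ge\alpha+\Delta$ for some $\Delta\ge0$, then also*
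$$
E\{R(\hat t)\}\ge\alpha-V\exp\{-K\Delta^2/(2V^2)\},\qquad E\{R(\hat t)-\alpha\}^2\le16V^2/K.
$$

Corollary 1 answers the question of Section 1.1 for losses of bounded variation. To see what is gained, suppose that the cost of an action is a function of its risk with a bounded second derivative. For fixed $\Delta>0$, Taylor's theorem shows that the expected cost exceeds that of the oracle action by $O(1/K)$. A margin of order $K^{-1/2}$ in the risk instead has a cost of order $K^{-1/2}$ whenever the first derivative at $\alpha$ is nonzero.

**Remark 1.** (Why the switches are needed) Consider the rule that stops when the average loss first exceeds $\alpha-c_K$, for a constant $c_K\in[0,\alpha]$. Appendix A.7 gives a loss with $L(0)=0$, $V=2$ and $R(t)=t$ for which this rule has expected risk at least $\alpha-c_K+(1-\alpha)/(4\sqrt K)$. That rule therefore needs a correction of order $K^{-1/2}$, even when the risk is monotone.

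**Remark 2.** (Connection to earlier arguments) For the usual miscoverage loss, the first-passage rule is split conformal prediction with a randomized rank. The proof of (5) is a leave-one-out analogue of Wald's identity (Wald, 1944). Counting positive against negative signs along an ordering also underlies the knockoff filter (Barber and Candès, 2015). The new step is the reduction of a general loss to a single switch, which makes the leave-one-out identity exact.

### 4.2 Calibration with an unknown stratum proportion

When $e$ is unknown, the budget must be estimated. Split the data into a *pilot* sample of size $m$, a *walk* sample of size $m$, and an *anchor* sample of size $n=K-2m\ge1$. Fix constants $V$ and $B$ in advance, and define
$$
h(x)=\frac{B^2}{nx^2}\exp\Big(-\frac{nx^2}{2B^2}\Big),\qquad \phi(x)=\min\Big\{1,\frac{h(x)}{1-\alpha}\Big\}\quad(x>0),
$$
with $\phi(x)=1$ for $x\le0$. The *anchored rule* is as follows.

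1. Use the pilot sample to choose any path that satisfies Assumption 1 and $|W-L(0)/\alpha|\le B$. Let $\hat e$ be the pilot mean of $W$, and put $\underline e=\hat e-V\{2\log(1/\alpha)/m\}^{1/2}$. With probability $\phi(\underline e)$, return $\theta_{\rm safe}$.
2. Let $\ell$ be the anchor mean of $\alpha W-L(0)$. If $\ell<0$, return $\theta_{\rm safe}$.
3. Apply the first-passage rule to the walk sample with budget $\ell$, and return $\theta_{\hat t}$.

We say that the rule *falls back* if it stops in Step 1 or 2. Step 1 protects against a very small stratum, in the spirit of inference that is robust to weak instruments.

**Theorem 2.** *Under (1) and Assumptions 1 and 2, for every sample split and every $e>0$,*
$$
E\{R(\hat\theta)\}\le\alpha+\rho/e.
$$

The proof uses only $R\le1$ and $R(\theta_{\rm safe})\le0$. A safe action with risk at most a known $r_0<\alpha$ therefore suffices, after replacing $L$ by $(L-r_0W)/(1-r_0)$ and $\alpha$ by $(\alpha-r_0)/(1-r_0)$.

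**Theorem 3.** *In the setting of Theorem 2, let the path be fixed in advance, with $m=\lfloor K/3\rfloor$ and $B\le V+V/\alpha$. Suppose that $E\{L(0)\}\le e(\alpha-\delta)$ and $E\{L(1)\}\ge e(\alpha+\delta)$ for some $\delta\in[0,1]$. Put $\lambda=Ke^2/V^2$. There are $c,c'>0$, depending only on $\alpha$, such that with $\epsilon=c'\exp(-c\lambda\delta^2)$,*
$$
P(\text{fallback})\le\epsilon,\qquad E\{R(\hat\theta)\}\ge\alpha-\epsilon-\rho/e,\qquad E\{R(\hat\theta)-\alpha\}^2\le c'/\lambda+\epsilon+2\rho^2/e^2.
$$

The path that randomizes between two actions has variation at most one for any loss in $[0,1]$. Theorems 2 and 3 therefore also cover losses with no regularity in the parameter.

**Corollary 2.** (Arbitrary bounded losses) *Let the action space be arbitrary, with $0\le L\le1$, $W=1$, $\rho=0$ and a safe action. Let $\theta^-$ and $\theta^+$ be any two actions chosen on separate data, and let $\theta_t$ select $\theta^+$ with probability $t$ and $\theta^-$ otherwise. The anchored rule with $V=1$, $B=1+1/\alpha$ and $m=\lfloor K/3\rfloor$ is valid. If $R(\theta^-)\le\alpha-\delta$ and $R(\theta^+)\ge\alpha+\delta$, then both its fallback probability and $\alpha-E\{R(\hat\theta)\}$ are at most $c'\exp(-cK\delta^2)$.*

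### 4.3 Efficient calibration

Drawing switches and splitting the sample both add variance. This cost vanishes asymptotically if the walk covers only a short part of the path.

Take a fixed path with $L(0)=0$, and put $m=\lceil K^{5/6}\rceil$ and $\Delta_K=K^{-1/3}$. Let $t_0$ be the first-passage output on the pilot sample with budget $(\alpha-\Delta_K)_+\hat e_+$. Run the anchored rule on the part of the path indexed by $[t_0,1]$, with $B=V+V/\alpha$. Write $v(t)=E\{L^+(t)+L^-(t)\}$ for the mean variation.

**Theorem 4.** *Under (1) with $\rho=0$ and Assumptions 1 and 2, this rule is valid whenever $K>2m$. Suppose also that $R(t^*)=\alpha<R(1)$ for some $t^*$, and that $|v(t)-v(t^*)|\le\kappa|R(t)-\alpha|$ for all $t$ and some $\kappa<\infty$. Then, as $K\to\infty$ under a fixed law,*
$$
R(\hat\theta)-\alpha=-\frac1{Ke}\sum_{i=1}^K\{L_i(t^*)-\alpha W_i\}+o_P(K^{-1/2}).
$$

The condition on $v$ holds, for example, if $t^*$ is the only solution of $R(t)=\alpha$, $R'(t^*)\ne0$, and $v$ is Lipschitz near $t^*$. The function $\{L(t^*)-\alpha W\}/e$ is the efficient influence function of the ratio $E\{L(t^*)\}/E(W)$ when the law of $(L,W)$ is unrestricted. The rule thus has the first-order behavior of the efficient plug-in threshold, together with exact validity.

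### 4.4 Prediction sets for compliers

For the losses (3) and (4), we may take $B=V$ and $\delta=\min(\alpha,1-\alpha)$. Proposition 1 and Theorems 2 and 3 then give the following result.

**Corollary 3.** *Under Assumption 3 or 4, apply the anchored rule to the full path with $m=\lfloor K/3\rfloor$, and take $V$ and $\rho$ from Proposition 1. For every $K\ge3$, the coverage probability for a new complier satisfies*
$$
1-\alpha-\frac\rho e\;\le\;1-E\{R(\hat\theta)\}\;\le\;1-\alpha+\frac\rho e+c'\exp\Big(-\frac{cKe^2}{V^2}\Big),
$$
*and $E\{R(\hat\theta)-\alpha\}^2\le c'V^2/(Ke^2)+2\rho^2/e^2$. The constants depend only on $\alpha$.*

Under Assumption 4, coverage is at least $1-\alpha$ however weak the instrument is. Under Assumption 3, coverage is at least $1-\alpha$ if either $\hat\omega$ or $\hat F$ is correct. When both are wrong, the deficit is at most the product of their errors divided by $e$. The set of differences between the sets for $(a,d)=(1,1)$ and $(1,0)$ covers a complier's own individual compliance effect, with the two miscoverage bounds added.

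The order $1/(Ke^2)$ cannot be improved.

**Theorem 5.** *Consider Assumption 4 with $N=1$, $d=1$, $\pi_1=1/2$, and $s(y)=y$ for outcomes in $(0,1)$. For every $e\in(0,1]$ and every possibly randomized rule $\hat t$, there is a law with complier proportion $e$ under which*
$$
E\{R(\hat t)-\alpha\}^2\ge\frac{\min(\alpha,1-\alpha)^2}{64}\min\Big(1,\frac1{Ke^2}\Big).
$$

**Remark 3.** (Connection to covariate shift and label noise) The doubly robust score of Yang et al. (2024) for covariate shift has the same form as (3), with $W$ indicating the target population. For bounded working weights, Theorem 2 gives their product bound in finite samples, without a sampling term. For labels corrupted by a known invertible transition matrix, the unbiased loss of Natarajan et al. (2013) has bounded variation along nested prediction sets. Corollary 1 then gives marginal coverage without the correction of order $K^{-1/2}$ used by Sesia et al. (2025).

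## 5 Sensitivity analysis under assumption violation

Assumption 3(c) cannot be checked from the data. Following the ratio-scale approach of Cheng et al. (2025), suppose only that for a specified $\Lambda\ge1$,
$$
P\{s_j(Y_j^*)\le t\mid G_j=\mathrm{co},C\}\le\Lambda F_j(t)\quad\text{for all }j\text{ and }t. \tag{7}
$$
That is, compliers are missed at most $\Lambda$ times as often as the observed group that stands in for them.

**Proposition 2.** *Under Assumption 3(a)–(b) and (7), the anchored rule with loss (3), run at level $\alpha/\Lambda$, satisfies $E\{R(\hat\theta)\}\le\alpha+\Lambda\rho/e$, with $\rho$ as in Proposition 1(a).*

The sensitivity analysis therefore remains doubly robust in finite samples.

## 6 Discussion

Finite-sample risk control does not require a monotone loss. It is enough that each observation's own switch cannot influence whether that switch is reached, and one random draw per observation arranges this. Signed identification formulas, including influence function scores, can then be calibrated with no error beyond their own bias.

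The results have limits. The guarantees average over the calibration data and the added randomness, and we do not know whether a deterministic, permutation-invariant rule can match them. The anchored rule relies on Hoeffding's inequality, so it will often fall back when $Ke^2/V^2$ is small, and its constants are not optimized. Theorem 4 needs a local regularity condition for efficiency, although not for validity. Corollary 2 calibrates between two candidate actions but does not say how to find good candidates. We have not studied numerical performance.

## Appendix: Proofs

We use two published inequalities. If $X$ is the mean of $r$ independent variables in $[-b,b]$, then $E\exp\{u(X-EX)\}\le\exp(u^2\sigma^2/2)$ for all real $u$, with $\sigma^2=b^2/r$ (Hoeffding, 1963). Any centered variable $\zeta$ with such a bound has $P(\zeta>x)\le\exp\{-x^2/(2\sigma^2)\}$ for $x\ge0$. Integrating this tail gives
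$$
E(\zeta-x)_+\le\min(\sqrt2\,\sigma,\ \sigma^2/x)\exp\{-x^2/(2\sigma^2)\}. \tag{8}
$$
Second, the empirical distribution function $\mathbb F_r$ of $r$ independent draws from $F$ satisfies $P(\sup|\mathbb F_r-F|>x)\le2\exp(-2rx^2)$ (Massart, 1990). Hence
$$
E\sup|\mathbb F_r-F|^2\le1/r. \tag{9}
$$

### A.1 Proof of Proposition 1

The endpoint values, the bounds on $|W|$ and the variation, and the continuity conditions follow directly from (3) and (4).

(a) By randomization and monotonicity,
$$E(w_j\mid C)=P\{D_j(1)=1\mid C\}-P\{D_j(0)=1\mid C\}=e_j,$$
so $E(W)=e$. On the event $\{A=a,D_j=d\}$ we have $Y_j=Y_j^*$. Assumption 3(c) therefore gives $eR(t)=E\langle e_jF_j(t)\rangle$. Conditioning on $C$ in (3) gives
$$E\{L(t)\}=E\big\langle p_j\hat\omega_j\{F_j(t)-\hat F_j(t)\}+e_j\hat F_j(t)\big\rangle.$$
Since $e_j=p_j\omega_j$,
$$
E\{L(t)\}-eR(t)=E\big\langle p_j(\hat\omega_j-\omega_j)\{F_j(t)-\hat F_j(t)\}\big\rangle.
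$$
Now apply $p_j\le1$ and the Cauchy–Schwarz inequality.

(b) On $\{D_j=d\}$ we have $Y_j=Y_j^*$. Given $C$, the variable $Z_j$ is independent of $\{D_j(0),D_j(1),Y_j^*\}$, because $\mathbf D_{-j}$ does not depend on $Z_j$. Averaging over $Z_j$ replaces $(2d-1)H_j1(D_j=d)$ by
$$(2d-1)\big[1\{D_j(1)=d\}-1\{D_j(0)=d\}\big]=1(G_j=\mathrm{co}).$$
Thus $E\{L(t)\}=eR(t)$, and $t=1$ gives $E(W)=e$. ∎

### A.2 Proof of Theorem 1 and Corollary 1

By construction,
$$
V\,E\{\xi_i1(T_i\le t)\}=G(t). \tag{10}
$$
The variation function of a path is continuous wherever the path is. By dominated convergence, $v(t)=E\{L^+(t)+L^-(t)\}$ is therefore continuous. Since $P(\xi_i\ne0,T_i\le t)=v(t)/V$, the times of the nonzero switches are almost surely positive and distinct. Each walk below thus starts at zero and moves in steps of size one.

Add an independent observation $m+1$ with its own switch. Let $\bar S$ and $\bar t$ be the walk and the output based on all $m+1$ switches. Let $\hat t_{-i}$ be the output when switch $i$ is omitted. Use the same $k$ throughout, so that $\hat t=\hat t_{-(m+1)}$.

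For each $i$,
$$
1(T_i\le\hat t_{-i})=1(T_i\le\bar t). \tag{11}
$$
Indeed, each event says that the corresponding walk does not take the value $k$ on $[0,T_i)$, and the two walks agree on that interval. By (10), exchangeability of the switches, and (11),
$$
E\{G(\hat t)\}=V\,E\{\xi_{m+1}1(T_{m+1}\le\hat t)\}=\frac V{m+1}E\sum_{i=1}^{m+1}\xi_i1(T_i\le\hat t_{-i})=\frac V{m+1}E\{\bar S(\bar t)\}.
$$
Either $\bar S(\bar t)=k$, or the walk stays below $k$ and $\bar S(\bar t)=\bar S(1)<k$. In both cases
$$
k-\{k-\bar S(1)\}_+\le\bar S(\bar t)\le k.
$$
The integer $k$ is an unbiased rounding of $x=(m+1)\ell/V$ to a neighboring integer, independent of $\bar S$. The map $y\mapsto\{y-\bar S(1)\}_+$ is linear between consecutive integers. Hence $E(k)=x$ and $E\{k-\bar S(1)\}_+=E\{x-\bar S(1)\}_+$. Multiplying by $V/(m+1)$ proves (5).

Apply (9) to the variables equal to $T_i$ if $\xi_i=1$ and to $2$ otherwise, and then do the same for $\xi_i=-1$. Minkowski's inequality gives $E(\mathcal E^2)\le4V^2/m$.

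For (6), note that $|Vk/m-\ell|\le(\ell+V)/m$. If $S$ reaches $k$, then $|G(\hat t)-\ell|\le\mathcal E+(\ell+V)/m$. If it does not, then $\hat t=1$ and $S(1)<k$, so
$$-\{\ell-G(1)\}_+\le G(\hat t)-\ell\le\mathcal E+(\ell+V)/m.$$
Since $G(1)\le V$, we have $(\ell+V)/m\le2V/m+\{\ell-G(1)\}_+$. This proves (6).

In Corollary 1 we have $G=R$. The bounds on the mean follow from (5) and from (8) with $\sigma^2=V^2/(K+1)$. By (6), the root mean squared error is at most $2V/\sqrt K+2V/K\le4V/\sqrt K$. ∎

### A.3 Proof of Theorem 2

Condition on the pilot sample and on passing Step 1, so that the path is fixed. Put $\zeta=E(\ell)-\ell$. Then
$$
E\{L(0)\}+\ell=\alpha e-\zeta. \tag{12}
$$
If $\ell\ge0$, then (1), (5) and (12) give $eE\{R(\hat\theta)\mid\ell\}\le\alpha e-\zeta+\rho$. If $\ell<0$, the risk is zero. In both cases the bound $(\alpha e-\zeta)_++\rho$ holds. Because $E(\zeta)=0$,
$$
E(\alpha e-\zeta)_+=\alpha e+E(\zeta-\alpha e)_+\le\alpha e\{1+h(e)\},
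$$
where we used (8) with $\sigma^2=\alpha^2B^2/n$. Since also $R\le1$, the conditional expected risk is at most $\min[1,\alpha\{1+h(e)\}]+\rho/e$. This bound does not depend on the pilot sample.

Let $f=E\{\phi(\underline e)\}$ be the probability of stopping in Step 1. Hoeffding's inequality gives $P(\underline e\le e)\ge1-\alpha$, and $\phi$ is nonincreasing. Hence
$$f\ge(1-\alpha)\phi(e)=\min\{1-\alpha,h(e)\}.$$
We have shown that
$$
E\{R(\hat\theta)\}\le(1-f)\min[1,\alpha\{1+h(e)\}]+\rho/e.
$$
If $f\ge1-\alpha$, the first term is at most $\alpha$. Otherwise $f\ge h(e)$, and it is at most $\alpha\{1-h(e)^2\}\le\alpha$. ∎

### A.4 Proof of Theorem 3

The constants $c$ and $c'$ may change between lines and depend only on $\alpha$. Because $0\le R\le1$, we may assume that $\lambda$ exceeds a large constant $\lambda_0(\alpha)$, by enlarging $c'$. Note that $m\ge K/5$ and $n\ge K/3$.

*Fallback.* For $\lambda\ge\lambda_0$, we have $V\{2\log(1/\alpha)/m\}^{1/2}\le e/4$. Thus
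$$
f\le P(\hat e<3e/4)+\phi(e/2)\le c'\exp(-c\lambda).
$$
The assumptions on the endpoints give $E(\ell)\ge e\delta$ and $G(1)-E(\ell)\ge e\delta$. Hence $P(\ell<0)\le P(\zeta>e\delta)\le\exp(-c\lambda\delta^2)$. This proves the first claim.

*Mean.* Step 1 is independent of the other two steps, because the path is fixed. Given that it is passed, (1), (5) and (12) yield
$$
eE\{R(\hat\theta)\}\ge E\{(\alpha e-\zeta)1(\ell\ge0)\}-E(\ell-\bar G)_+-\rho,
$$
with $\bar G$ independent of $\ell$. On $\{\ell<0\}$ we have $\zeta>0$, so $E\{-\zeta1(\ell\ge0)\}=E\{\zeta1(\ell<0)\}\ge0$. The first term is therefore at least $\alpha eP(\ell\ge0)$.

The variable $\ell-\bar G$ has mean at most $-e\delta$. After centering, it satisfies Hoeffding's bound with $\sigma^2\le c'V^2/K=c'e^2/\lambda$. By (8), $E(\ell-\bar G)_+\le c'e\exp(-c\lambda\delta^2)$. Step 1 lowers the expected risk by at most $f$, and the second claim follows.

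*Mean squared error.* Without fallback, (1) and (12) give
$$e|R(\hat\theta)-\alpha|\le|G(\hat t)-\ell|+|\zeta|+\rho.$$
Also $\{\ell-G(1)\}_+\le|\zeta|$. By (6), the right side is at most $\mathcal E+2V/m+3|\zeta|+\rho$, whose second moment is at most $c'V^2/K+2\rho^2$. The fallback event contributes at most its probability. ∎

### A.5 Proof of Theorem 4

The restricted path depends only on the pilot sample, and $|L(t_0)|\le V$. Theorem 2 therefore gives validity.

*Pilot and anchor.* The bound (6) holds for data-dependent budgets, and $m^{-1/2}=o(\Delta_K)$. Since $\hat e=e+O_P(m^{-1/2})$ and $R(1)>\alpha$, we obtain
$$R(t_0)=\alpha-\Delta_K+o_P(\Delta_K).$$
Let $\zeta=E(\ell\mid\text{pilot})-\ell$, which is $O_P(K^{-1/2})$. Then $\ell=e\Delta_K+o_P(\Delta_K)$. On the restricted path, the mean increment is $G(t)=e\{R(t)-R(t_0)\}$. With probability tending to one, there is no fallback, $\ell<G(1)$, and
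$$
e\{R(\hat t)-\alpha\}=G(\hat t)-\ell-\zeta. \tag{13}
$$

*Localization.* By (6) and (13), $R(\hat t)-\alpha=O_P(m^{-1/2})$. Since $R(1)>\alpha$, the walk reaches $k$ with probability tending to one. In that case
$$
|G(\hat t)-\ell|\le|VS(\hat t)/m-G(\hat t)|+2V/m.
$$
Let $t_1$ be the largest $t$ with $v(t)\le v(t^*)+2\kappa\Delta_K$. By the condition on $v$, with probability tending to one we have $\hat t\in[t_0,t_1]$ and $v(t_1)-v(t_0)\le4\kappa\Delta_K$.

Condition on the pilot sample, and consider the switches of one sign that fall in $(t_0,t_1]$. Their number $M$ is $\mathrm{Binomial}(m,q)$, with $q\le4\kappa\Delta_K/V$. Given $M$, apply (9) to their locations, and then use $\operatorname{var}(M)\le mq$. This shows that the maximal deviation of their counting process from its mean has root mean square at most $2\sqrt{mq}$. Adding the two signs gives
$$
G(\hat t)-\ell=O_P\{(\Delta_K/m)^{1/2}+1/m\}=O_P(K^{-7/12}).
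$$

*Linearization.* The variable $\zeta$ is the centered anchor mean of $L(t_0)-\alpha W$. Given the pilot sample,
$$E\{L(t_0)-L(t^*)\}^2\le V|v(t_0)-v(t^*)|=o_P(1).$$
By Chebyshev's inequality, replacing $t_0$ by $t^*$ changes $\zeta$ by $o_P(K^{-1/2})$. The variable $L(t^*)-\alpha W$ is bounded and has mean zero. Its anchor mean and full-sample mean differ by a variable with variance $O(1/n-1/K)=o(1/K)$. Substituting into (13) completes the proof. ∎

### A.6 Proof of Theorem 5

Let $g(t)=\min(t,1-t)$ and $\gamma=\tfrac14\min\{1,1/(e\sqrt K)\}$. Consider two laws $P_+$ and $P_-$. Under both, a proportion $1-e$ of individuals always take the treatment and have uniform outcomes, and the rest are compliers with uniform untreated outcomes. The treated outcome of a complier has distribution function $R_\pm(t)=t\pm\gamma g(t)$.

The observed laws agree when $Z=0$. When $Z=1$, the outcome has density $1\pm e\gamma g'$, which is at least $3/4$. The Kullback–Leibler divergence per observation is at most the chi-squared divergence, which is at most $8e^2\gamma^2/3$. By Pinsker's inequality, the total variation distance between the two samples is at most $(4Ke^2\gamma^2/3)^{1/2}<1/2$.

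Since $g$ is 1-Lipschitz, for every $t$,
$$
\{R_+(t)-\alpha\}^2+\{R_-(t)-\alpha\}^2\ge\{|t-\alpha|+\gamma g(t)\}^2\ge\gamma^2g(\alpha)^2.
$$
Integrate this inequality against the minimum of the two sample densities. The two mean squared errors sum to at least $\gamma^2g(\alpha)^2/2$, so one of them is at least $\gamma^2g(\alpha)^2/4$. ∎

### A.7 Proofs of Remark 1 and Proposition 2

For Remark 1, put $b=\alpha-c_K$ and $L_i(t)=t+\varepsilon_i\min\{1,K(t-b)_+\}$, where the $\varepsilon_i$ are independent fair signs. Then $R(t)=t$. Let $\bar\varepsilon$ be the mean of the signs. If $\bar\varepsilon<0$, then $\bar\varepsilon\le-1/K$, and the average loss is at most $b$ for all $t\le b+|\bar\varepsilon|$. Hence the rule returns
$$\hat t\ge\min\{1,b+(-\bar\varepsilon)_+\}\ge b+(1-\alpha)(-\bar\varepsilon)_+.$$
Hölder's inequality and $E(\bar\varepsilon^4)\le3/K^2$ give $E|\bar\varepsilon|\ge(3K)^{-1/2}$. By symmetry, $E(-\bar\varepsilon)_+\ge1/(4\sqrt K)$, which proves the claim.

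For Proposition 2, define $R_0(t)=E\langle e_jF_j(t)\rangle/e$. The calculation in Appendix A.1 shows that $R_0$ satisfies (1) and Assumption 2, without using Assumption 3(c). Theorem 2 gives $E\{R_0(\hat\theta)\}\le\alpha/\Lambda+\rho/e$, and (7) gives $R\le\Lambda R_0$. ∎

## References

Abadie, A. (2003). Semiparametric instrumental variable estimation of treatment response models. *Journal of Econometrics* 113, 231–263.

Aldirawi, T., Li, Y. and Guo, W. (2026). Conformal risk control under non-monotone losses. arXiv preprint.

Angelopoulos, A. N. (2026). Conformal risk control for non-monotonic losses. arXiv preprint.

Angelopoulos, A. N., Bates, S., Candès, E. J., Jordan, M. I. and Lei, L. (2025). Learn then test: calibrating predictive algorithms to achieve risk control. *Annals of Applied Statistics* 19.

Angelopoulos, A. N., Bates, S., Fisch, A., Lei, L. and Schuster, T. (2024). Conformal risk control. *International Conference on Learning Representations*.

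Barber, R. F. and Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Annals of Statistics* 43, 2055–2085.

Cheng, C., Papadogeorgou, G. and Li, F. (2025). Identification and efficient estimation of compliance and network causal effects in cluster-randomized trials. arXiv:2512.16857.

Ding, P. and Lu, J. (2017). Principal stratification analysis using principal scores. *Journal of the Royal Statistical Society B* 79, 757–777.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 13–30.

Imbens, G. W. and Rubin, D. B. (1997). Estimating outcome distributions for compliers in instrumental variables models. *Review of Economic Studies* 64, 555–574.

Jiang, Z., Yang, S. and Ding, P. (2022). Multiply robust estimation of causal effects under principal ignorability. *Journal of the Royal Statistical Society B* 84, 1423–1445.

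Lei, L. and Candès, E. J. (2021). Conformal inference of counterfactuals and individual treatment effects. *Journal of the Royal Statistical Society B* 83, 911–938.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability* 18, 1269–1283.

Natarajan, N., Dhillon, I. S., Ravikumar, P. and Tewari, A. (2013). Learning with noisy labels. *Advances in Neural Information Processing Systems* 26.

Park, S., Lu, W. and Yang, S. (2026). Sharp sensitivity bounds and maximin policy learning under violations of principal ignorability. arXiv:2611.33585.

Prinster, D. et al. (2026). Conformal policy control. arXiv preprint.

Qiu, H., Dobriban, E. and Tchetgen Tchetgen, E. (2023). Prediction sets adaptive to unknown covariate shift. *Journal of the Royal Statistical Society B* 85, 1680–1705.

Sesia, M., Wang, Y. X. R. and Tong, X. (2025). Adaptive conformal classification with noisy labels. *Journal of the Royal Statistical Society B* 87.

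Vovk, V., Gammerman, A. and Shafer, G. (2005). *Algorithmic Learning in a Random World*. Springer.

Wald, A. (1944). On cumulative sums of random variables. *Annals of Mathematical Statistics* 15, 283–296.

Wang, B., Li, F. and Yu, M. (2024). Conformal causal inference for cluster randomized trials: model-robust inference without asymptotic approximations. arXiv preprint.

Yang, Y., Kuchibhotla, A. K. and Tchetgen Tchetgen, E. (2024). Doubly robust calibration of prediction sets under covariate shift. *Journal of the Royal Statistical Society B* 86, 943–965.

Zhang, R., Doss, C. R. and Huling, J. D. (2026). Estimation of heterogeneous principal effects under principal ignorability. arXiv:2603.08963.
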